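# Leading power corrections to four-lepton production in NNLO QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the leading-logarithmic power correction, of order $\alpha_S^2\,r_{\rm cut}^2\ln^3 r_{\rm cut}$, to the $q_T$-subtracted NNLO QCD cross section for $pp\to4$ leptons. The result is given in closed form for all partonic channels. It is differential in the lepton momenta and includes off-shell effects, spin correlations and non-resonant diagrams. It removes the leading cutoff dependence that remains once the fiducial cuts are treated by projection to Born. We check its Drell–Yan limit against known two-loop results for the fully differential soft function and the energy-energy correlation.

## 1. Introduction

Four-lepton production is one of the cleanest probes of the electroweak gauge sector at the LHC, and it forms the continuum beneath the on- and off-shell Higgs signal. Its fully differential NNLO QCD description was first obtained by Grazzini, Kallweit and Rathlev [1], and has since been supplemented by electroweak and higher-order gluon-fusion corrections [2]. These predictions rely on $q_T$ subtraction [3], which needs a cutoff $r_{\rm cut}$ on $r=q_T/m_{4\ell}$. The resulting error is studied by a numerical scan in Ref. [1] and by an extrapolation in Ref. [4].

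The part of this error caused by the lepton cuts can be removed by a recoil prescription or by projection to Born [5,6,7]. The remaining, dynamical part is known at NLO for Drell–Yan and Higgs production [8,9,10], and Ref. [10] outlines the NLO extension to several bosons. At NNLO, the $qg$ real-virtual contribution to single-boson production is known [11]. Operator descriptions of the Drell–Yan case are developed in Ref. [12]. More is known for 0-jettiness, where the NNLO leading logarithm for single bosons [13] and the NLO correction for general colourless final states [14] are available. Related logarithms have been resummed for the energy-energy correlation in ${\cal N}=4$ Yang–Mills theory [15].

We are not aware of a complete NNLO leading logarithm for $q_T$ subtraction in Drell–Yan or diboson production. Indeed, Ref. [7] notes that even the power of the cutoff has been established only for processes with a single hard scale. In the following we derive this term for $pp\to4\ell$. It requires the amplitudes two orders beyond the eikonal approximation, where they are no longer fixed by the Born cross section.

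## 2. Details of the calculation

### 2.1 Setup

We use units in which $Q=m_{4\ell}=1$, take $\mu_R,\mu_F\sim Q$, and write

$$\rho=r^2,\qquad L=\ln(1/\rho),\qquad a_S=\alpha_S/(4\pi).$$

The Born variables $\Phi$ are $Q$, the rapidity $y_{4\ell}$, and the lepton momenta in the rest frame reached by a transverse boost [16]. The direction of $\mathbf q_T$ is averaged at fixed $\Phi$. The ATLAS and CMS cuts considered in Ref. [1] keep the lepton-pair masses, and hence the $t$-channel propagators, away from zero. We call these propagators hard.

Following Refs. [5,7], we split the cuts as $\Theta=\Theta(\Phi)+[\Theta-\Theta(\Phi)]$. The bracket can be integrated against the NLO $4\ell$+jet cross section without a cutoff. The slicing error is then the integral over $\rho<r_{\rm cut}^2$ of the non-singular spectrum, weighted with $\Theta(\Phi)$. We write this spectrum as

$$\frac{d\sigma}{d\Phi\,d\rho}-\frac{d\sigma^{\rm LP}}{d\Phi\,d\rho}={\cal N}\sum\Big[a_S\big(c_1L+O(1)\big)+a_S^2\big(c_2L^3+O(L^2)\big)\Big].\tag{1}$$

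Here LP denotes the leading power, and the sum runs over channels and helicities.

Let the incoming partons $a,b$ have flavours $i,j$. In the frame $y_{4\ell}=0$ their momenta, relative to the Born values, are

$$A=\sqrt{1+\rho}+\sum k^+,\qquad B=\sqrt{1+\rho}+\sum k^- ,$$

where the sums run over the emitted partons and $k^+k^-=k_T^2$. The luminosity is ${\cal L}(A,B)=f_i(A\xi_1)f_j(B\xi_2)$, with $\xi_{1,2}=Qe^{\pm y_{4\ell}}/\sqrt S$. We denote its value and derivatives at $A=B=1$ by ${\cal L},{\cal L}_a,{\cal L}_b,{\cal L}_{ab}$. Then

$$\frac{d\sigma}{d\Phi\,d\rho}={\cal N}\pi\int\prod_n\frac{d^2k_{nT}\,dy_n}{16\pi^3}\;\delta^2\Big(\mathbf q_T+\sum_n\mathbf k_{nT}\Big)\frac{{\cal L}(A,B)}{AB}\,|M|^2 ,\tag{2}$$

where $|M|^2$ is averaged over colours and multiplied by $N_c$. The factor $\cal N$ is fixed by $d\sigma_{\rm LO}/d\Phi={\cal N}\sum{\cal L}|H|^2$, with $H$ the Born helicity amplitude.

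Logarithms arise from regions in which the components of the $k_n$ are strongly ordered. In such a region each propagator is a monomial times a regular function, so the integrand has a Laurent expansion. A term that is constant with respect to the logarithmic measure integrates to the volume of the region. Any other term has a non-zero exponent along some direction and gives at least one logarithm fewer. We therefore need only the constant terms of order $\rho^0$. Terms odd in the transverse momenta vanish in the azimuthal average, so half-integer powers of $\rho$ do not occur.

### 2.2 Single emission

We write null momenta as $2\times2$ matrices $p=\lambda\tilde\lambda^T$ with diagonal $(p^+,p^-)$, and set $\langle mn\rangle=\det(\lambda_m,\lambda_n)$ and $[mn]=\det(\tilde\lambda_n,\tilde\lambda_m)$. In amplitudes all momenta are outgoing, with

$$\lambda_a=-\tilde\lambda_a=\sqrt A\,(1,0),\qquad\lambda_b=-\tilde\lambda_b=\sqrt B\,(0,1).$$

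The soft factors are

$$S^+(m,k,n)=\frac{\langle mn\rangle}{\langle mk\rangle\langle kn\rangle},\qquad S^-(m,k,n)=\frac{[nm]}{[mk][kn]}.$$

Hats denote the associated inverse-soft shifts [17]. For $S^+$ these are

$$\tilde\lambda_{\hat m}=\tilde\lambda_m+\tilde\lambda_k\frac{\langle kn\rangle}{\langle mn\rangle},\qquad\tilde\lambda_{\hat n}=\tilde\lambda_n+\tilde\lambda_k\frac{\langle mk\rangle}{\langle mn\rangle},$$

and for $S^-$ the two kinds of spinor are exchanged.

For the quark helicity labelled $\sigma=+1$, the Born amplitude is

$${\cal B}=\langle a|\Gamma(p_a)|b],\qquad\Gamma(p)=J+\sum\frac{e_1Pe_2}{P^2},\qquad P=p+q_1 .\tag{3}$$

Slashes are understood. The $e_{1,2}$ are the conserved currents of the lepton pairs with momenta $q_{1,2}$, including couplings and boson propagators. The sum covers both orderings, $Z$ and $\gamma^*$ exchange, and all lepton pairings. The current $J$ collects the diagrams with a single boson attached to the quark line.

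The helicity $\sigma=-1$ follows by exchanging angle and square brackets. An antiquark from the first hadron is treated as a particle with couplings $g_{L,R}\to-g_{R,L}$, which fixes the relative phases of the amplitudes for different flavours.

At fixed lepton momenta, $\cal B$ depends only on $\lambda_a$ and $\lambda_b$, since momentum conservation fixes $\tilde\lambda_{a,b}$. In the four-lepton rest frame we define $H(u,v)$ by

$$\lambda_a=t_a(1,v),\qquad\lambda_b=t_b(u,1),\qquad{\cal B}=(t_a/t_b)^\sigma H(u,v).\tag{4}$$

Then $\tilde\lambda_a=-(1,-u)/[t_a(1-uv)]$ and $\tilde\lambda_b=-(-v,1)/[t_b(1-uv)]$. Unless arguments are shown, $H$ and its derivatives $H_u,H_v,H_{uv}$ are taken at $u=v=0$. The variables $u$ and $v$ carry opposite azimuthal phases.

**The $q\bar q$ channel.** Write $M=\sqrt2\,g_ST^c{\cal A}$ and choose $\lambda_a$ as the reference spinor of a positive-helicity gluon $k$. Emission from leg $a$ then vanishes, and the remaining diagrams give (cf. Ref. [18])

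$${\cal A}(a,k^+,b)=S^+(a,k,b)\,\langle a|\Gamma(p_a)|\hat b]-\sum\frac{\langle a|e_1q_1|a\rangle\,[k|P'e_2|b]}{\langle ak\rangle P^2P'^2},\tag{5}$$

with $P=p_a+q_1$ and $P'=P+k$. Let $\hat P=\hat p_a+q_1$. Since $\hat P-P$ is null,

$$\frac P{P^2}-\frac{\hat P}{\hat P^2}=\frac{P(\hat P-P)P}{P^2\hat P^2}.$$

Using this and $P'+p_b=-q_2$, we obtain the exact decomposition

$${\cal A}=S^+{\cal B}(\lambda_a,\lambda_b)+R^+,\qquad R^+=-\sum\frac{\langle a|e_1q_1|a\rangle\,[k|P'e_2q_2P'|k]}{\langle ab\rangle P^2P'^2\hat P^2}.\tag{6}$$

The opposite gluon helicity follows by reversing the quark line and exchanging the brackets. We call the first term in Eq. (6) the inverse-soft term, $M_{\rm IS}$. The remainder has only hard poles and starts as $R^+=[k|X|k]=O(k)$.

Let $\alpha=k^+$ and $\beta=k^-$, so that $\alpha\beta=\rho$. Expanding $|k]$ in $|a]$ and $|b]$, the leading part of $R^\pm/S^\pm$ that is independent of the azimuth is $d^\pm\alpha\beta$. In Born kinematics, with $t=P^2$,

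$$d^+=-2\sum\frac{\langle a|e_1q_1|a\rangle\,[a|Pe_2q_2P|b]}{t^3},\qquad d^-=2\sum\frac{[b|e_2q_2|b]\,\langle a|Pe_1q_1P|b\rangle}{t^3}.\tag{7}$$

The boost to the rest frame gives $(t_a/t_b)^2=A/B$, $u=v^*$ and $|v|^2=\rho/4+O(\rho^2)$. Hence

$${\cal A}^\pm=S^\pm\big[(A/B)^{\pm\sigma/2}H(\pm u,\pm v)+d^\pm\rho+\dots\big],\qquad|S^\pm|^2=1/\rho .$$

We insert this in Eq. (2), with $A\simeq1+\alpha+\rho/2$ and $B\simeq1+\beta+\rho/2$. The range $\rho<\alpha<1$ has logarithmic length $L$, and the constant term gives $c_1=2C_FG$, where

$$G=|H|^2\,(2{\cal L}_{ab}-{\cal L}_a-{\cal L}_b-2{\cal L})+{\cal L}\,\big(\tfrac12E+2D\big),\tag{8}$$

$$E=|H_u|^2+|H_v|^2+2\,{\rm Re}\,H^*H_{uv},\qquad D={\rm Re}\,H^*(d^++d^-).$$

**The $qg$ channel.** Let $b$ be the gluon and $s$ the outgoing quark, with $\alpha=s^+$ and $\beta=s^-$. We use Eq. (5) with $k\to b$ and $b\to s$, and apply the same propagator identity. The result is

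$${\cal A}(a,b^+,s)=\frac{{\cal B}(\lambda_a,\lambda_b)}{\langle bs\rangle}-\sum\frac{\langle a|e_1q_1|a\rangle}{\langle ab\rangle\,t}\left(\frac{[s|Pe_2|b]}{t}-\frac{[b|q_2e_2|s]}{q_2^2}\right)+O(k^{3/2}),\tag{9}$$

where $k$ counts powers of soft momenta. The first term is again called $M_{\rm IS}$. The azimuth-independent part of the second term is $d_q\,\alpha/\langle bs\rangle$, with

$$d_q=-\sum\frac{\langle a|e_1q_1|a\rangle}{t}\left(\frac{[a|Pe_2|b]}{t}-\frac{[b|q_2e_2|a]}{q_2^2}\right).\tag{10}$$

The amplitude for the other gluon helicity is $O(k^{1/2})$ and does not contribute. We find $c_1=2T_FG_q$, where

$$G_q=|H|^2{\cal L}_a+2{\cal L}D_q,\qquad D_q={\rm Re}\,H^*d_q .\tag{11}$$

### 2.3 Virtual and unresolved corrections

With two emitted partons, $k_{1T}\le k_{2T}$, three logarithms can arise only in two regions:

- the unresolved region, $k_{1T}\ll k_{2T}\simeq q_T$;
- the back-to-back region, $k_{1T}\simeq k_{2T}\gg q_T$.

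For $k_{1T}\sim k_{2T}\sim q_T$ there are only two logarithmic variables. These are either two rapidities, or one rapidity and the angle between the partons.

In the unresolved region, parton 1 is collinear to $a$, to $b$, or to the resolved parton $k$. Corrections to the strict collinear limit carry positive powers of the collinear angle, so they give no constant term. In that limit the integrand is a splitting function times the NLO integrand. A constant term in the momentum fraction of parton 1 then requires the soft-gluon pole of the splitting function.

The emission density is therefore $4a_SC\,dy\,dk_T^2/k_T^2$, where $C$ is the Casimir of the emitter and $k_T,y$ refer to its direction. We work in $4-2\epsilon$ dimensions. Integrating over the sectors $y_1>y_k$, $y_1<y_k$ and $1\parallel k$ multiplies the NLO integrand by

$$4a_S\,\rho^{-\epsilon}\left[\frac{C_a+C_b+C_k}{2\epsilon^2}+\frac{C_a\ln\alpha+C_b\ln\beta}{\epsilon}\right].\tag{12}$$

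The soft expansion of the one-loop amplitude has a hard, two collinear and a soft region [19]. Its leading poles thus take the form

$$M^{(1)}=-\frac{2a_S}{\epsilon^2}\big[M_h+M_a\beta^{-\epsilon}+M_b\alpha^{-\epsilon}+M_s(\alpha\beta)^{-\epsilon}\big].$$

The universal infrared poles [20] fix three combinations of these coefficients, at every power of $k$. Define dipole colour factors by $c_{ab}+c_{ak}=C_a$ and permutations. Then

$$M^{(1)}=-\frac{2a_S}{\epsilon^2}\Big\{M\big[c_{ab}+c_{ak}\beta^{-\epsilon}+c_{bk}\alpha^{-\epsilon}\big]+M_s(1-\alpha^{-\epsilon})(1-\beta^{-\epsilon})\Big\}.\tag{13}$$

In the soft region the only integral with a scale is the box with corners $(a,k,b,4\ell)$. Its coefficient is half the sum of its two quadruple cuts [21]. The lines entering the four-lepton corner must be quarks, because $gg\to4\ell$ vanishes at tree level.

For a positive-helicity external gluon, the three-point vertices allow only the solution in which these two quarks carry $\lambda_a$ and $\lambda_b$. The cut is then proportional to $s_{ak}s_{bk}M_{\rm IS}$. The soft limit of the scalar box is $2(\alpha\beta)^{-\epsilon}/(\epsilon^2s_{ak}s_{bk})$, so that

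$$M_s=c_\Box M_{\rm IS},\qquad c_\Box=\begin{cases}C_A/2&(q\bar q),\\ C_F-C_A/2&(qg).\end{cases}$$

The first colour factor comes from the three-gluon vertex at $k$, and the second from gluon exchange between the two quarks. At leading power the $q\bar q$ case reproduces the double pole of the one-loop soft current [22]. Closed quark loops have neither this box nor double poles.

The poles cancel between Eqs. (12) and (13). The remaining double logarithms in the squared amplitude are

$$-2a_S\Big\{|M|^2\big[c_{ab}L^2+c_{ak}\ln^2\alpha+c_{bk}\ln^2\beta\big]+2c_\Box\ln\alpha\,\ln\beta\;{\rm Re}\,M^*M_{\rm IS}\Big\}.$$

The rapidity integrals of $L^2$, $\ln^2\alpha$ and $\ln\alpha\ln\beta$ are $L^3$, $L^3/3$ and $L^3/6$. Replacing $|M|^2$ by ${\rm Re}\,M^*M_{\rm IS}$ halves the terms $D$ and $D_q$ in Eqs. (8) and (11). The contributions to $c_2$ are therefore

$$c^{\rm V}_{2,q\bar q}=-4C_F\Big[C_FG-\tfrac16C_A{\cal L}D\Big],\tag{14}$$

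$$c^{\rm V}_{2,qg}=-\tfrac43T_F\Big[(2C_F+C_A)G_q-\big(C_F-\tfrac12C_A\big){\cal L}D_q\Big].\tag{15}$$

### 2.4 Back-to-back emission

Two hard partons with opposite transverse momenta give a non-logarithmic power correction [23]. The soft end of this region gives three logarithms. Here we may set $q_T=0$, since corrections in $q_T^2/k_T^2$ are logarithmic only at higher powers of $\rho$.

Let parton 1 be the more forward one, and $x=e^{y_2-y_1}$. Up to an azimuthal rotation,

$$\lambda_1=\tilde\lambda_1=(\sqrt\alpha,\sqrt{x\beta}),\qquad\lambda_2=\tilde\lambda_2=(\sqrt{x\alpha},-\sqrt\beta).$$

The common transverse momentum is $\kappa=\sqrt{\alpha\beta x}$. We have $A=1+\alpha'$ and $B=1+\beta'$, with $\alpha'=\alpha(1+x)$ and $\beta'=\beta(1+x)$.

Every non-hard propagator is a monomial in $\alpha,\beta,x$ times a regular function; for example, $s_{12}=\alpha\beta(1+x)^2$. The region $\alpha,\beta,x<1$, $\kappa^2>\rho$ has logarithmic volume $L^3/6$. Equation (2) then gives

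$$c_2^{\rm BB}=\frac16\times\Big(\text{coefficient of }\alpha\beta x\text{ in }\ \frac{\kappa^4|M|^2\,{\cal L}(A,B)}{g_S^4\,AB}\Big),\tag{16}$$

summed over the assignments of the final-state partons to 1 and 2.

**The process $q\bar q\to4\ell+gg$.** We need the colour-ordered amplitudes through $O(k^0)$. To this order they are fixed by their QCD poles, because a contact term contains two spinors for each gluon and is $O(k^2)$. For equal helicities,

$${\cal A}(a,m^+,n^+,b)=\frac{\langle ab\rangle\,{\cal B}(\lambda_a,\lambda_b)}{\langle am\rangle\langle mn\rangle\langle nb\rangle}+\frac1{\langle mn\rangle}\left[\frac{\langle mb\rangle}{\langle nb\rangle}[m|X|m]+2[m|X|n]+\frac{\langle an\rangle}{\langle am\rangle}[n|X|n]\right].\tag{17}$$

Indeed, its residues at $\langle am\rangle$, $\langle mn\rangle$ and $\langle nb\rangle=0$ are Eq. (6) times the three-point vertices, and there are no other QCD poles for these helicities.

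For opposite helicities we use the BCFW recursion [24] with the two gluons shifted. The hard poles contribute at $O(k^2)$, and the rest is

$${\cal A}(a,m^-,n^+,b)=S^-(a,m,n)\,{\cal A}(\hat a,\hat n^+,b)+S^+(m,n,b)\,{\cal A}(a,\hat m^-,\hat b).\tag{18}$$

The remainders $R^\pm$ can be inserted directly. The two inverse-soft terms, however, have a spurious pole exactly at $q_T=0$. We regulate it by taking

$$k_1+k_2=\begin{pmatrix}\alpha'&\delta\\0&\beta'\end{pmatrix},\qquad q=\begin{pmatrix}1&-\delta\\0&1\end{pmatrix},$$

so that the rest-frame spinors are $q^{-1}\lambda$. In terms of spinor components, define

$$w=\lambda_m^2/\lambda_m^1,\qquad\tilde w=\tilde\lambda_n^1/\tilde\lambda_n^2,\qquad\nu=\lambda_m^1\tilde\lambda_n^2,\qquad p=\lambda_m^1\tilde\lambda_m^2 .$$

These obey $w(\alpha'-\delta\tilde w)=-\beta'\tilde w$. The shifted spinors are $\lambda_{\hat a}=(1+\delta\tilde w,\beta'\tilde w)/\sqrt A$ and $\tilde\lambda_{\hat b}=-(\alpha'w,1+\delta w)/\sqrt B$. The two terms become $\nu^2(AB)^{-\sigma/2}/\delta$ times

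$$\frac{(1+\delta\tilde w)(1+\delta B\tilde w)^\sigma}{p\,\beta'(\alpha'-\delta\tilde w)}\,H\Big(\delta,\frac{\beta'\tilde w}{1+\delta B\tilde w}\Big)+\frac{(1+\delta w)^{1+\sigma}}{(\delta-p)\,\alpha'(\beta'-\delta w)}\,H\Big(0,\frac{-\alpha'w}{1+\delta w}\Big).$$

The pole cancels. With $v=\beta'\tilde w$, the limit $\delta\to0$ is

$$\frac{\nu^2(AB)^{-\sigma/2}}{p\,\alpha'\beta'}\left\{\Big[\frac{v\,\big(2+\alpha'+\beta'+\sigma(AB-1)\big)}{\alpha'\beta'}-\frac1p\Big]H+H_u-\frac{ABv^2}{\alpha'\beta'}H_v\right\}_{(0,v)}.\tag{19}$$

The two colour orderings correspond to

$$\begin{aligned}(m,n)=(1,2):&\quad p=\kappa,&&\nu^2=\alpha\beta,&&v=-\kappa(1+x),\\(m,n)=(2,1):&\quad p=-\kappa,&&\nu^2=x^2\alpha\beta,&&v=\kappa(1+x)/x .\end{aligned}$$

Table 1 lists the terms that can contribute to Eq. (16) after the azimuthal average.

| Helicities of 1, 2 | $-\kappa^2{\cal A}(a,1,2,b)$ | $-\kappa^2{\cal A}(a,2,1,b)$ |
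|---|---|---|
| $++$ | $(1-x)(A/B)^{\sigma/2}H+\kappa^2d^+$ | $x(A/B)^{\sigma/2}H+\kappa^2d^+$ |
| $-+$ | $[1+x(\alpha+\beta+\sigma(AB-1))](AB)^{-\sigma/2}H-\kappa(H_u+H_v)+\kappa^2(H_{uv}+d^++d^-)$ | $0$ |

*Table 1: Two-gluon amplitudes at $q_T=0$. Reversing both gluon helicities amounts to $\sigma\to-\sigma$, $d^+\leftrightarrow d^-$ and $H(u,v)\to H(-v,-u)$.*

Denoting the two orderings by I and II, the colour sum is

$$|M|^2=4g_S^4C_F\big[C_F(|{\cal A}_{\rm I}|^2+|{\cal A}_{\rm II}|^2)+(2C_F-C_A)\,{\rm Re}\,{\cal A}_{\rm I}{\cal A}^*_{\rm II}\big].\tag{20}$$

Summing over the gluon helicities, we find

$$\begin{aligned}\frac{\kappa^4|M|^2}{4g_S^4C_F}={}&|H|^2\Big[(C_F-C_Ax)\Big(\frac AB+\frac BA\Big)+C_F\Big(AB+\frac1{AB}\Big)+4C_Fx(\alpha+\beta-2\alpha\beta)\Big]\\&+\kappa^2\big[2C_FE+(8C_F-C_A)D\big].\end{aligned}$$

Equation (16) then yields

$$c^{\rm BB}_{2,q\bar q}=\tfrac23C_F\Big\{4C_FG-C_A\big[2|H|^2({\cal L}_{ab}-{\cal L}_a-{\cal L}_b)+{\cal L}D\big]\Big\}.\tag{21}$$

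**The process $qg\to4\ell+qg$.** Let the soft gluon and quark have spinors $(g_1,g_2)$ and $(s_1,s_2)$. The orderings are ${\rm I}=(a,g,b,s)$ and ${\rm II}=(a,b,g,s)$. The leading amplitude is $O(k^{-3/2})$ and already makes $\kappa^4|M|^2$ proportional to $\beta$. We therefore need only its relative corrections of order $\alpha$.

For a positive-helicity soft gluon, the QCD poles are reproduced to this order by

$${\cal A}^+_{\rm I}=S^+(a,g,b)\,{\cal A}(\hat a,\hat b,s),\qquad{\cal A}^+_{\rm II}=S^+(b,g,s)\,{\cal A}(a,\hat b,\hat s).$$

For negative helicity we apply Eq. (18) and its conjugate to the pair $g,b$. One term has the same form, with $S^+\to S^-$. The other term does not contribute:

- In ordering I it is proportional to $\langle gs\rangle\langle gb\rangle H/(\langle bs\rangle^2s_{gbs})$, which is a relative correction of order $\beta$.
- In ordering II it is at most $O(k^{1/2})$, as are the hard-pole terms in both orderings.

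Using Eq. (9), and in units of $-1/(g_1g_2s_1)$, we obtain

$$\begin{aligned}{\cal A}^+_{\rm I}&=\sqrt A\,H+s_1^2d_q,&\qquad{\cal A}^-_{\rm I}&=\frac{1+s_1^2}{\sqrt A}H+s_1^2d_q,\\{\cal A}^+_{\rm II}&=\frac{g_2s_1}{\langle gs\rangle}\big(\sqrt A\,H+\alpha'd_q\big),&\qquad{\cal A}^-_{\rm II}&=\frac{s_1^2}{\alpha'}\,{\cal A}^+_{\rm II}.\end{aligned}$$

The colour sum is Eq. (20) with the overall $C_F$ replaced by $T_F$. There are two assignments.

For $(g,s)=(1,2)$ we have $\kappa^4/(g_1g_2s_1)^2=\beta$ and $g_2s_1/\langle gs\rangle=-x/(1+x)$. The helicity-summed bracket of Eq. (20) is

$$C_F\Big[|H|^2\Big(A+\frac{1+2x\alpha}{A}\Big)+4x\alpha D_q\Big]-(2C_F-C_A)\,x\big(A|H|^2+\alpha D_q\big).$$

After multiplication by ${\cal L}(A,1)/A$, its coefficient of $\alpha x$ is $C_A|H|^2{\cal L}_a+(2C_F+C_A){\cal L}D_q$.

For $(g,s)=(2,1)$ the prefactor is $x\beta$, so we may set $x=0$ elsewhere. Then ${\cal A}^\pm_{\rm I}=-{\cal A}^\pm_{\rm II}=\sqrt AH+\alpha d_q$, which gives $2C_AG_q$. Altogether,

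$$c^{\rm BB}_{2,qg}=\tfrac23T_F\big[3C_A|H|^2{\cal L}_a+(2C_F+5C_A){\cal L}D_q\big].\tag{22}$$

**Four-quark processes.** Diagrams in which one gluon creates the final pair contain $1/s_{12}\propto x/\kappa^2$ and no other inverse power of $x$. They give $\kappa^2M=O(x)$. All other diagrams give $\kappa^2M=O(\sqrt x)$ and start at $M=O(k^{-1})$. Only the leading terms of the latter can contribute to Eq. (16).

In these terms, parton 1 continues the line of $a$ and parton 2 that of $b$. The opposite assignment gives $\kappa^2M=O(x^{3/2})$. Either $a$ emits parton 1 and a gluon, which splits into parton 2 and a hard parton that annihilates $b$, or the roles of $a$ and $b$ are exchanged. Both terms require opposite incoming helicities. A Fierz rearrangement gives, up to a common phase and colour factor,

$$M=2g_S^2\left[\frac{\langle a1\rangle[a2]}{k_1^-\beta'}H^{\bar\jmath}+\frac{\langle1b\rangle[b2]}{k_2^+\alpha'}H^{i}\right],\qquad\text{so}\qquad\kappa^2M\to2g_S^2\sqrt x\,\big(\alpha H^{\bar\jmath}+\beta H^i\big).$$

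Here $H^i$ is the Born amplitude with parton $i$ coming from the first hadron. The colour sum is $C_FT_F$. Only the interference contains $\alpha\beta x$, and it gives

$$c_{2,ij}=\tfrac43C_FT_F\,{\cal L}\;{\rm Re}\,H^iH^{\bar\jmath\,*}.\tag{23}$$

**The process $gg\to4\ell+q\bar q$.** The amplitude starts at $O(k^{-1})$, where each gluon emits one soft quark. The two possible assignments scale as $(k_1^-k_2^+)^{-1/2}$ and $(k_1^+k_2^-)^{-1/2}$. Their squares contribute $\alpha\beta$ and $\alpha\beta x^2$ to $\kappa^4|M|^2$. For a given final state they require opposite helicities of gluon $a$, so they do not interfere. Hence $c_{2,gg}=0$. The loop-induced process $gg\to4\ell$ has $q_T=0$ at this order and does not depend on the cutoff.

## 3. Analytic results

We add Eq. (14) to Eq. (21), and Eq. (15) to Eq. (22). The coefficients in Eq. (1) are collected in Table 2.

| Channel | $c_1$ | $c_2$ |
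|---|---|---|
| $q\bar q$ | $2C_FG$ | $-\frac43C_F\big[C_FG+C_A\lvert H\rvert^2({\cal L}_{ab}-{\cal L}_a-{\cal L}_b)\big]$ |
| $qg$, $\bar qg$ | $2T_FG_q$ | $-\frac43T_F\big[C_FG_q+(C_F-\frac12C_A)\lvert H\rvert^2{\cal L}_a\big]$ |
| Any pair $ij$ of quarks or antiquarks | $0$ | $\frac43C_FT_F\,{\cal L}\,{\rm Re}\,H^iH^{\bar\jmath\,*}$ |
| $gg$ | $0$ | $0$ |

*Table 2: Leading-logarithmic power corrections. $G$ and $G_q$ are defined in Eqs. (8) and (11). The third row also applies to $j=\bar\imath$, in addition to the first. The $gq$ and $g\bar q$ channels follow by exchanging the beams.*

The term to be added to the sliced cross section is

$$\Delta\sigma=r_{\rm cut}^2\int d\Phi\;\Theta(\Phi)\,{\cal N}\sum\Big[-2a_S\,c_1\ln r_{\rm cut}-8a_S^2\,c_2\ln^3r_{\rm cut}\Big].\tag{24}$$

It is a Born-level integral, built from the rational functions in Eqs. (3), (7) and (10) and first derivatives of the parton densities. After it is included, the slicing error of the NNLO coefficient is $O(r_{\rm cut}^2\ln^2r_{\rm cut})$. Equation (24) refers to a counterterm that contains only the leading power. If the counterterm has power-suppressed terms of its own, their known integrals must be subtracted.

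The quantities $E$, $D$ and $D_q$, which resolve the structure of the hard process, enter $c_2$ only through $-\frac23C_Fc_1$. This is a consequence of two separate cancellations. The $C_AD$ terms cancel between Eqs. (14) and (21), and the $C_AD_q$ terms between Eqs. (15) and (22). The factor $-\frac23C_F$ is the one expected from Abelian exponentiation. In impact-parameter space $L^n$ corresponds to $n\ell^{n-1}/b^2$, with $\ell=\ln b^2$, and the one-loop power correction is multiplied by $-2a_SC_F\ell^2$.

We now turn to two checks against independent calculations. Both concern the Drell–Yan case $\Gamma=J$. There $d^\pm=d_q=0$, and integration over the lepton angles gives $E\to4|H|^2$.

**Soft function.** The terms proportional to ${\cal L}_{ab}$ are determined by eikonal emission. For a luminosity exponential in $\sum k^\pm$, they must agree with the fully differential soft function [25]. Its logarithm is a function of a variable $\zeta\propto-b^2$. In terms of harmonic polylogarithms ${\sf H}(\zeta)$, the one-loop coefficient is $4C_F{\sf H}_2$ plus a constant. The two-loop coefficient contains

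$$C_FC_A\big(-8{\sf H}_4-8{\sf H}_{2,2}-16{\sf H}_{3,1}-16{\sf H}_{2,1,1}\big).$$

For $\zeta\to-\infty$ the leading $1/\zeta$ terms are $-4C_F/\zeta$ and $4C_FC_A\ln^2(-\zeta)/\zeta$, with ratio $-C_A\ell^2$. In Table 2 the corresponding ratio $c_2/c_1$ is $-C_A/3$. It becomes $-C_A\ell^2$ after the Fourier transform, in agreement.

**Energy-energy correlation.** Crossing $a$ and $b$ to the final state gives the back-to-back limit of the energy-energy correlation in $e^+e^-$ annihilation, with $1-z=\rho/(1+\rho)$. The energy weights and phase space replace $\cal L$ by $(1+\rho)^3A^3B^3$. The signs of $\alpha$ and $\beta$ are reversed, and $T_F\to C_F$ in the $qg$ channel.

Keeping the factor $(1+\rho)^3$ aside and setting $|H|^2=1$, we have

$$G=12,\qquad G_q=-3,\qquad{\cal L}_{ab}-{\cal L}_a-{\cal L}_b=3 .$$

There are two quark-gluon pairs for each $q\bar q$ pair, and the four-quark term cancels by charge conjugation. The leading power, $4a_SC_FL(1-2a_SC_FL^2)/\rho$, contributes through $(1+\rho)^3/\rho=1/(1-z)+2+\dots$. The sum is

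$$4a_SC_FL\Big[\frac1{1-z}+5\Big]-8a_S^2C_FL^3\Big[\frac{C_F}{1-z}+2C_F+C_A\Big].$$

With the overall normalisation fixed by the first term, this reproduces the leading logarithms in Eqs. (3) and (12) of Ref. [26], including both colour structures at next-to-leading power. The comparison assumes that soft detected partons, which are suppressed by their energy weights, do not contribute at this accuracy. It tests the first two rows of Table 2 but not the third.

## 4. Summary and discussion

We have derived the $\alpha_S^2r_{\rm cut}^2\ln^3r_{\rm cut}$ correction to $q_T$ subtraction for four-lepton production, in all partonic channels and differentially in the lepton momenta. Together with projection to Born, it replaces the leading cutoff error of the NNLO calculation of Ref. [1] by a known Born-level integral. The Drell–Yan result is contained as a special case.

The result is limited to the leading logarithm. We have not computed the terms of order $r_{\rm cut}^2\ln^2r_{\rm cut}$ and below, and we present no new numerical cross sections. How much Eq. (24) allows the cutoff to be raised in practice depends on those terms, and remains to be determined in a numerical implementation.
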